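\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[name=Open Problem]{open}

\newcommand{\cutmim}{\mathrm{cutmim}}
\newcommand{\cutsim}{\mathrm{cutsim}}
\newcommand{\mimw}{\mathrm{mimw}}
\newcommand{\simw}{\mathrm{simw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tin}{\mathrm{tree}\textnormal{-}\alpha}
\newcommand{\oA}{\overline{A}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Comparing Width Parameters\\ on Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brettell, Munaro, Paulusma and Yang proved that graphs with bounded mim-width and no induced $K_{n,m}$ have bounded tree-independence number. We give a self-contained proof of about one page. The bags are defined by an explicit rule, and their analysis needs only minimal dominating subsets and the pigeonhole principle. For mim-width $w$, the resulting tree decomposition has independence number at most $3(n-1)w+3(m-1)w^n$, which improves the original bound, and it is found faster. Two further short arguments deal with sim-width. For $K_{t,t}$-free graphs, we lower the exponent in a recent bound of Niu and Wang from $2t^2-2t$ to $t$. For line graphs, we show that sim-width is linear in the treewidth of the root graph.
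\end{abstract}

\section{Introduction}\label{s-intro}

Graph width parameters are usually compared by asking which of them stay bounded on more classes. A parameter $p$ \emph{dominates} a parameter $q$ on a class $\mathcal G$ if $p$ is bounded by a function of $q$ on $\mathcal G$, and two parameters that dominate each other are \emph{equivalent}. On the class of all graphs, sim-width ($\simw$) dominates mim-width ($\mimw$), which dominates clique-width, which dominates treewidth ($\tw$). Tree-independence number ($\tin$) also lies between sim-width and treewidth, but it is incomparable with mim-width; see \cite{BMPY25} for references. Bicliques show one half of this incomparability, as $K_{t,t}$ has mim-width $1$ and tree-independence number $t$. This suggests the following question.

\medskip\noindent
\emph{Are large induced bicliques the only reason why a graph of small mim-width can have large tree-independence number?}
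\medskip

Call a graph \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Gurski and Wanke had compared clique-width with treewidth on graphs without large biclique subgraphs \cite{GW00} and on line graphs \cite{GW07}. Brettell, Munaro, Paulusma and Yang \cite{BMPY25} extended this work to six parameters and to $K_{t,t}$-free graphs. Their central result answers the question positively.

\medskip\noindent
\textbf{Theorem A} (\cite[Theorem~6]{BMPY25})\textbf{.}
\emph{For positive integers $n,m,k$, a branch decomposition of mim-width less than $k$ of a $K_{n,m}$-free graph $G$ can be converted, in $O(|V(G)|^{mk^n+4})$ time, into a tree decomposition of independence number less than $6(2^{n+k-1}+mk^{n+1})$.}
\medskip

The original proof grows the bags one vertex at a time, in two phases. Its analysis keeps track of the step at which each vertex enters each bag, and it needs two extraction lemmas, one proved by double induction.

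Bounded tree-independence number for $K_{t,t}$-free graphs has since been derived from other hypotheses. Abrishami et al.~\cite{ABC25} assumed bounded induced matching treewidth, and Alon, Milani\v{c} and Rz\k{a}\.zewski \cite{AMR25} made that bound polynomial. Niu and Wang \cite{NW26} and, independently, Nikabadi and Rz\k{a}\.zewski \cite{NR26} showed that bounded sim-width suffices, which gives new proofs of the qualitative part of Theorem~A. Niu and Wang obtain the bound $O_t(w^{2t^2-2t})$ for sim-width $w\ge1$. They combine a matching extraction lemma from \cite{AMR25}, a partition theorem of Hajebi and Spirkl, a refinement of that theorem, and a duality theorem for brambles. Nikabadi and Rz\k{a}\.zewski rely on a hitting set theorem of Hajebi and Spirkl. Neither result includes the explicit bound or the running time of Theorem~A.

\subsection{Our Results}

Our main contribution is a proof of Theorem~A that uses none of these tools and no other external result. It gives the following stronger statement.

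\begin{restatable}{theorem}{tmim}\label{t-mim}
Let $n,m,w$ be positive integers and let $G$ be a $K_{n,m}$-free graph with at least one edge. Given a branch decomposition of $G$ of mim-width at most $w$, a tree decomposition of $G$ with independence number at most
\[
3(n-1)w+3(m-1)w^n
\]
can be constructed in $O(|V(G)|^{(m-1)w^{n-1}+3})$ time.
\end{restatable}

Theorem~A is trivial for edgeless graphs. For all other graphs we have $k\ge2$, and it follows by taking $w=k-1$, since $(n-1)(k-1)<2^{n+k-1}$.

The proof, in Section~\ref{s-mim}, has two ideas. First, a fixed rule selects a vertex cover of every cut: take each vertex whose neighbourhood across the cut has large independence number, and take the neighbours across the cut of all other vertices. This rule is monotone, so the covers already form a tree decomposition and no iterative process is needed. Second, the vertices of the first kind are counted by peeling off $n-1$ small dominating sets. This replaces the double induction and removes the exponential term.

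Several ingredients have earlier sources. The threshold on the independence number of a neighbourhood comes from the good and bad vertices of \cite{BMPY25}. The terms \emph{heavy} and \emph{light} are those of Abrishami et al., and we treat light vertices as in \cite[Claim~3.4]{ABC25}. Lemma~\ref{l-dom} is due to Belmonte and Vatshelle \cite{BV13}. Compatible vertex covers of cuts were used to relate mm-width to treewidth in \cite{Vat12,JST18}.

Sections~\ref{s-sim} and~\ref{s-line} are not needed for Theorem~\ref{t-mim}. They give short proofs, with better bounds, of two companion results. The first strengthens the theorem of Niu and Wang.

\begin{restatable}{theorem}{tsim}\label{t-sim}
For positive integers $n,m,w$, every $K_{n,m}$-free graph $G$ with $\simw(G)\le w$ satisfies $\tin(G)\le 40m(22w)^n$.
\end{restatable}

The second concerns the line graph $L(G)$ of a graph $G$. In \cite{BMPY25}, the Grid-minor theorem is used to bound $\tw(G)$ by a function of $\simw(L(G))$, and the optimal function is left open. As $\simw(L(G))\le\tin(L(G))\le\tw(G)+1$ (see \cite{BMPY25,DMS24}), the next result shows that it is linear.

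\begin{restatable}{theorem}{tline}\label{t-line}
Every graph $G$ satisfies $\tw(G)\le\max\{1,\,9\,\simw(L(G))\}$.
\end{restatable}

\subsection{Consequences of Theorems~\ref{t-mim} and~\ref{t-line}}

We recover the dominations established in the three comparison theorems of \cite{BMPY25}, namely Theorems~1, 3 and~5 there. The non-dominations in those theorems come from known examples, such as walls and chordal graphs, which we do not revisit.

\begin{corollary}\label{c-all}
Let $s\ge3$ and $t\ge2$.
\begin{enumerate}
\item On $K_{t,t}$-free graphs, tree-independence number dominates mim-width.
\item On graphs that are both $K_s$-free and $K_{t,t}$-free, sim-width, mim-width, clique-width, treewidth and tree-independence number are equivalent.
\item Each of sim-width, mim-width, clique-width and tree-independence number is bounded on the line graphs of a class $\mathcal G$ if and only if treewidth is bounded on $\mathcal G$.
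\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{t-mim}.

For the second, it is enough to bound treewidth in terms of the sim-width $w$. Let $R(a,b)$ be the Ramsey number for a clique of size $a$ or an independent set of size $b$. As in \cite{KKST17}, any matching of $R(s,R(s,w+1))$ edges across a cut contains $w+1$ edges whose ends are independent on both sides. Hence the mim-width is less than $R(s,R(s,w+1))$. Theorem~\ref{t-mim} now gives a tree decomposition with independence number at most some $a=a(s,t,w)$, and its bags have fewer than $R(s,a+1)$ vertices.

For the third, if $\mathcal G$ has bounded treewidth, then its line graphs have bounded clique-width \cite{GW07} and bounded tree-independence number \cite{DMS24}, so all four parameters are bounded. Conversely, a bound on any of the four bounds the sim-width, and Theorem~\ref{t-line} applies.
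\end{proof}

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. For $A\subseteq V(G)$, we write $\oA=V(G)\setminus A$, and $\alpha(A)$ for the largest size of an independent subset of $A$. We let $N_A(u)=N(u)\cap A$ and $N_A(U)=\bigcup_{u\in U}N_A(u)$. The bipartite graph formed by the edges between $A$ and $\oA$ is denoted $G[A,\oA]$. The largest size of an induced matching of this bipartite graph is $\cutmim(A)$. The largest size of an induced matching of $G$ contained in it is $\cutsim(A)$.

A \emph{branch decomposition} $(T,\delta)$ of $G$ consists of a subcubic tree $T$ and a bijection $\delta$ from $V(G)$ to the leaves of $T$. Deleting an edge of $T$ splits the leaves, and hence $V(G)$, into two sets $A$ and $\oA$, called the \emph{sides} of that edge. The \emph{mim-width} of $(T,\delta)$ is the maximum of $\cutmim(A)$ over all sides $A$, and $\mimw(G)$ is the minimum over all branch decompositions (or $0$ if $|V(G)|\le1$). \emph{Sim-width} is defined in the same way from $\cutsim$. Suppressing nodes of degree $2$ does not change the sides, so we assume that $T$ has no such nodes.

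A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_t\subseteq V(G)$ for each node $t$, such that
\begin{description}
\item[(T1)] each vertex lies in some bag;
\item[(T2)] the two ends of each edge lie in a common bag;
\item[(T3)] the nodes whose bags contain a given vertex induce a connected subgraph of $T$.
\end{description}
Its \emph{width} is $\max_t|X_t|-1$ and its \emph{independence number} is $\max_t\alpha(X_t)$. The minima of these quantities over all tree decompositions are $\tw(G)$ and $\tin(G)$, respectively.

Mim-width enters the proof of Theorem~\ref{t-mim} only through the following fact.

\begin{lemma}[Belmonte and Vatshelle \cite{BV13}]\label{l-dom}
If $\cutmim(A)\le w$, then every $U\subseteq A$ has a subset $C$ with $|C|\le w$ and $N_{\oA}(C)=N_{\oA}(U)$.
\end{lemma}

\begin{proof}
Take a minimal $C\subseteq U$ with $N_{\oA}(C)=N_{\oA}(U)$. Each $c\in C$ has a neighbour $c'\in\oA$ that is adjacent to no other vertex of $C$. The edges $cc'$ form an induced matching of $G[A,\oA]$.
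\end{proof}

\section{Mim-Width: The Proof of Theorem~\ref{t-mim}}\label{s-mim}

Fix positive integers $n,m,w$ and a $K_{n,m}$-free graph $G$, and put $d=(m-1)w^{n-1}$. For $A\subseteq V(G)$, a vertex $u\in A$ is \emph{heavy in $A$} if $\alpha(N_{\oA}(u))>d$, and \emph{light in $A$} otherwise. Define
\[
S(A)=\{u\in A:\ u\text{ is heavy in }A,\text{ or }u\text{ has a neighbour }v\in\oA\text{ that is light in }\oA\}.
\]
The first lemma says that these sets cover each cut and are monotone. The second says that they have small independence number.

\begin{lemma}\label{l-rule}
Let $u\in A\subseteq V(G)$.
\begin{enumerate}
\item[\textup{(i)}] If $u$ is adjacent to $v\in\oA$, then $u\in S(A)$ or $v\in S(\oA)$.
\item[\textup{(ii)}] If $u\in S(A)$ and $u\in A'\subseteq A$, then $u\in S(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v$ is light in $\oA$, then $u\in S(A)$. If $v$ is heavy in $\oA$, then $v\in S(\oA)$.

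(ii) Shrinking $A$ to $A'$ can only enlarge $N_{\oA}(u)$, and can only shrink $N_A(v)$ for $v\in\oA$. So a heavy $u$ stays heavy, and a light neighbour $v$ stays light.
\end{proof}

\begin{lemma}\label{l-alpha}
If $\cutmim(A)\le w$, then $\alpha(S(A))\le(n-1)w+(m-1)w^n$.
\end{lemma}

\begin{proof}
Let $I\subseteq S(A)$ be independent, and let $H$ consist of the vertices of $I$ that are heavy in $A$.

Every vertex of $I\setminus H$ has a light neighbour in $\oA$. By Lemma~\ref{l-dom}, applied to the set of light vertices of $\oA$, at most $w$ of them suffice to dominate $I\setminus H$. Each has at most $d$ neighbours in the independent set $I$, so $|I\setminus H|\le wd=(m-1)w^n$.

Now suppose that $|H|>(n-1)w$. For $i=1,\dots,n-1$ in turn, let $H_i=H\setminus(C_1\cup\dots\cup C_{i-1})$ and use Lemma~\ref{l-dom} to choose $C_i\subseteq H_i$ with $|C_i|\le w$ and $N_{\oA}(C_i)=N_{\oA}(H_i)$. Some $u\in H$ is never chosen. It belongs to every $H_i$, so every vertex of $N_{\oA}(u)$ has a neighbour in every $C_i$.

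As $u$ is heavy, $N_{\oA}(u)$ contains an independent set of more than $(m-1)w^{n-1}$ vertices. There are at most $w^{n-1}$ tuples $(c_1,\dots,c_{n-1})\in C_1\times\dots\times C_{n-1}$, so some $m$ of these vertices are adjacent to all members of one tuple. (For $n=1$ the tuple is empty.) Together with the $n$ distinct vertices $u,c_1,\dots,c_{n-1}$ of $I$, they induce $K_{n,m}$, a contradiction. Hence $|H|\le(n-1)w$.
\end{proof}

It remains to place the sets $S(A)$ on the tree.

\tmim*

\begin{proof}
\textbf{Algorithm.} Let $(T,\delta)$ be the given branch decomposition. For a vertex $u$ and a node $t\ne\delta(u)$, let $A(u,t)$ be the set of vertices whose leaves lie in the same component of $T-t$ as $\delta(u)$. This is a side of an edge incident with $t$. Return the tree $T$ with the bags
\[
X_t=\{u\in V(G):\ \delta(u)=t\ \text{ or }\ u\in S(A(u,t))\}.
\]

\medskip\noindent
\textbf{Running time analysis.} Let $z=|V(G)|$. There are $O(z^2)$ pairs consisting of a side and a vertex in it. For each pair, trying all sets of $d+1$ vertices decides heaviness in $O(z^{d+1})$ time. The bags are then read off in $O(z^3)$ time, for a total of $O(z^{d+3})$.

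\medskip\noindent
\textbf{Correctness.} Condition (T1) holds because $u\in X_{\delta(u)}$. If $u\in X_t$ and $t'$ is an interior node of the path from $\delta(u)$ to $t$, then $A(u,t')\subseteq A(u,t)$, and so $u\in X_{t'}$ by Lemma~\ref{l-rule}(ii). This gives (T3).

For (T2), let $uv\in E(G)$, and let $t$ be the last node on the path from $\delta(u)$ to $\delta(v)$ whose bag contains $u$. We claim that $v\in X_t$. This is clear if $t=\delta(v)$. Otherwise, let $t'$ be the next node on the path. The sides of $tt'$ are $A(u,t')$ and $A(v,t)$. Since $u\notin S(A(u,t'))$, Lemma~\ref{l-rule}(i) gives $v\in S(A(v,t))$, as claimed.

Finally, put $b=(n-1)w+(m-1)w^n$. As $G$ has an edge, $(n,m)\ne(1,1)$, and so $b\ge1$. The bag of an internal node is the union of three sets $S(A)$, and the bag of a leaf is one such set together with one vertex. By Lemma~\ref{l-alpha}, every bag has independence number at most $3b$.
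\end{proof}

\section{Sim-Width: The Proof of Theorem~\ref{t-sim}}\label{s-sim}

Lemma~\ref{l-dom} fails for sim-width. Following \cite{NW26}, we therefore cover each cut separately. The next lemma is a polynomial form, for the edges of a cut, of the Hajebi--Spirkl hitting set theorem quoted in \cite{NR26}. Its proof combines linear programming duality, used for tree-independence number in \cite{CEL25}, with rounding at one half, as in \cite{DFGKM}, and the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}.

\begin{lemma}\label{l-cover}
Let $G$ be $K_{n,m}$-free and let $\cutsim(A)\le w$, where $n,m,w\ge1$. Then $G[A,\oA]$ has a vertex cover $Z$ with $\alpha(Z)\le4m\binom{8nw}{n}$.
\end{lemma}

\begin{proof}
Let $F$ be the edge set of $G[A,\oA]$, which we may assume is non-empty. Put $q=8nw$ and $\lambda=2m\binom qn$, so that $\lambda\ge2q$. Apply von Neumann's minimax theorem to the matrix with entries $|e\cap X|/\alpha(X)$, indexed by the edges $e\in F$ and the non-empty sets $X\subseteq V(G)$. One of the following two cases occurs.

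\medskip\noindent
\textbf{Case 1:} Some random set $X$ satisfies $\E\bigl[|e\cap X|/\alpha(X)\bigr]\ge1/\lambda$ for all $e\in F$.

Let $x(v)=\E\bigl[|\{v\}\cap X|/\alpha(X)\bigr]$. Then $x(u)+x(v)\ge1/\lambda$ for all $uv\in F$, while $\sum_{v\in I}x(v)\le1$ for every independent set $I$. So $Z=\{v:x(v)\ge1/(2\lambda)\}$ covers $F$, and $\alpha(Z)\le2\lambda$.

\medskip\noindent
\textbf{Case 2:} Some random edge $e\in F$ satisfies $\mu(X):=\E|e\cap X|\le\alpha(X)/\lambda$ for all $X\subseteq V(G)$.

We derive a contradiction. Note that $\mu$ is additive and $\mu(V(G))=2$. Let $H$ be the set of vertices $u$ with $\mu(N(u))\ge1/(4w)$, and suppose that $H$ contains an independent set $U$ of size $q$. The common neighbourhood of any $n$ vertices of $U$ has independence number less than $m$, and so has measure less than $m/\lambda$. A vertex with $j$ neighbours in $U$ lies in $\binom jn$ of these common neighbourhoods, and $j\le n-1+\binom jn$. Therefore
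\[
2n=\frac q{4w}\le\sum_{u\in U}\mu(N(u))\le2(n-1)+\binom qn\frac m\lambda=2n-\frac32,
\]
which is false. Thus $\alpha(H)<q$, and $\mu(H)<q/\lambda\le1/2$.

Let $M\subseteq F$ be maximal subject to being an induced matching of $G$ that avoids $H$. Then $|M|\le w$. By maximality, the set $Y=H\cup\bigcup_{u\in V(M)}N(u)$ meets every edge of $F$, so $\mu(Y)\ge1$. But $\mu(Y)<1/2+2w/(4w)=1$, a contradiction.
\end{proof}

Given non-negative vertex weights summing to $1$, a set $Z$ is a \emph{balanced separator} if every component of $G-Z$ has weight at most $1/2$.

\begin{lemma}[{Chudnovsky et al.~\cite[Lemma~7.1]{CHLS}}]\label{l-sep}
Let $a$ be a positive integer. If every such weighting of $G$ admits a balanced separator $Z$ with $\alpha(Z)\le a$, then $\tin(G)\le5a$.
\end{lemma}

\tsim*

\begin{proof}
We may assume that $|V(G)|\ge2$. Take a branch decomposition $(T,\delta)$ of sim-width at most $w$ and any weighting of $G$, and transfer the weights to the leaves of $T$. Choose a node $t$ such that every component of $T-t$ has weight at most $1/2$. If $t$ is a leaf, then $\{\delta^{-1}(t)\}$ is a balanced separator. Otherwise, $T-t$ splits $V(G)$ into three sides. The covers given by Lemma~\ref{l-cover} for two of them together meet every edge between different sides, so their union is a balanced separator. Lemma~\ref{l-sep} now yields $\tin(G)\le40m\binom{8nw}{n}\le40m(22w)^n$.
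\end{proof}

\section{Line Graphs: The Proof of Theorem~\ref{t-line}}\label{s-line}

We use the standard technique of orienting a decomposition tree towards a haven.

\begin{theorem}[Seymour and Thomas \cite{ST93}]\label{t-haven}
If $\tw(G)\ge h$, then each set $Z$ of at most $h$ vertices can be assigned a component $\beta(Z)$ of $G-Z$ so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$.
\end{theorem}

Here $\beta(Z)$ has more than $h-|Z|$ vertices, since otherwise $Z'=Z\cup V(\beta(Z))$ would violate the inclusion.

\tline*

\begin{proof}
If $L(G)$ is edgeless, then $\tw(G)\le1$. Otherwise, take a branch decomposition $(T,\delta)$ of $L(G)$ of sim-width $w=\simw(L(G))\ge1$. Suppose that $\tw(G)>9w$, and let $\beta$ be given by Theorem~\ref{t-haven} with $h=9w+1$.

The sides of an edge $e$ of $T$ partition $E(G)$. Call a two-edge path of $G$ \emph{mixed} if it has one edge in each side. Vertex-disjoint mixed paths form an induced matching of $L(G)$ across the cut. So a maximal family of such paths has at most $w$ members, and its vertex set $Z_e$ has size at most $3w$. The connected graph $\beta(Z_e)$ has no mixed path, and hence all its edges lie in one side. Direct $e$ towards that side. Since $\beta(Z_e)$ has at least two edges, $e$ does not point to a leaf.

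Consequently, some internal node $t$ has all three incident edges pointing to it. The union $Z$ of the corresponding sets $Z_e$ has size at most $9w$, so $\beta(Z)$ contains an edge $f$. This edge belongs to each of the three graphs $\beta(Z_e)$. Thus all three edges at $t$ point towards the leaf $\delta(f)$, which is impossible.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{s-con}

For $K_{t,t}$-free graphs with $t$ fixed, Theorems~\ref{t-mim} and~\ref{t-sim} give bounds of order $w^t$ for both mim-width and sim-width. We do not know whether this exponent is needed.

\begin{open}
For fixed $t\ge2$, what is the least exponent $c$ such that $K_{t,t}$-free graphs of mim-width at most $w$ have tree-independence number $O(w^c)$? Is the answer the same for sim-width?
\end{open}

The only expensive step in Theorem~\ref{t-mim} is the test for heaviness.

\begin{open}
Is there a monotone rule that covers every cut by a set of bounded independence number, as in Lemmas~\ref{l-rule} and~\ref{l-alpha}, and can be evaluated in time $f(n,m,w)\cdot|V(G)|^{O(1)}$?
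\end{open}

\end{document}
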